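\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vp}{\varphi}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\rb}{\mathbf{r}}

\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\newtheorem{rem}[pro]{Remark}

\begin{document}

\begin{center}
\textbf{Abelian power-free morphisms over small alphabets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Carpi gave effective conditions under which a morphism preserves words without
abelian $n$-powers. We prove that these conditions are necessary for morphisms
defined on at least five letters if $n=2$, four letters if $n=3$, three letters
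if $n\geq4$, and two letters if $n\geq8$. Hence abelian $n$-power-freeness of
morphisms is decidable for all exponents and all alphabet sizes, with six
possible exceptional pairs.
\end{abstract}

\noindent
{\small\emph{keywords:} abelian powers, power-free morphisms, templates,
decidability}

\section{Introduction}

An abelian $n$-power consists of $n$ consecutive blocks which are permutations
of each other. The classical infinite words avoiding such repetitions, due to
Dekking~\cite{Dekking} and Ker\"anen~\cite{Keranen1992}, are generated by
morphisms which map every word without abelian $n$-powers to another such word.
We ask how to recognize these morphisms. For ordinary squares, a finite test was
given by Crochemore~\cite{Crochemore}.

The closest earlier work is by Carpi~\cite{Carpi}. Extending a criterion of
Dekking, he found three sufficient conditions which can be checked in finitely
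many steps. As far as we know, their necessity has been established only for
alphabets with at least six letters, over which Carpi obtained an effective
characterization of abelian square-free morphisms. The conditions have been
conjectured to be necessary over smaller alphabets as well; for this question
and for later uses of the criterion see~\cite{Keranen2009,RaoRosenfeld}.
Currie and Rampersad~\cite{CurrieRampersad} solved a related problem: under
assumptions on the morphism, they decide whether its fixed point avoids abelian
$n$-powers. We borrow their notion of a template, in a different normalization.

We prove that Carpi's conditions are necessary as soon as the alphabet has one
letter more than is needed to avoid abelian $n$-powers. For $n\geq8$ we remove
the extra letter too. This gives a decision procedure for all but six pairs of
an exponent and an alphabet size. We do not settle these six pairs, and squares
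over four letters are among them.

Section~\ref{sec:prel} collects the notation and the known facts we use. In
Section~\ref{sec:explain} we state the results and illustrate them by examples.
Section~\ref{sec:templates} reduces the characterization to the construction of
certain words. They are built in Section~\ref{sec:spare} for alphabets with a
spare letter and in Section~\ref{sec:binary} for the binary alphabet.
Section~\ref{sec:assumptions} discusses the remaining cases.

\section{Preliminaries}\label{sec:prel}

Let $\A$ be an alphabet with $k$ letters and let $n\geq2$. The \emph{Parikh
vector} $\Psi(w)\in\Z^\A$ counts the occurrences of each letter in $w$, and
$e_a=\Psi(a)$. The symbol $[a=b]$ equals $1$ if $a=b$ and $0$ otherwise. A
sequence $Q_0,\ldots,Q_n$ of numbers or vectors is \emph{affine} if
$Q_j-Q_{j-1}$ does not depend on $j$.

A \emph{cut} of a word $w$ is an integer $t$ with $0\leq t\leq|w|$, and $P(t)$
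is the Parikh vector of the prefix of length $t$. A cut lies \emph{in} an
occurrence of a factor if it is inside it or at one of its ends. The points
$P(t)$ form a lattice path.

\begin{dfn}
An \emph{abelian $n$-power} in $w$ is given by cuts $t_0<\cdots<t_n$ such that
the sequence $P(t_j)$ is affine. The $n$ factors between consecutive cuts are
its \emph{blocks}. A word is \emph{$n$-free} if it contains no abelian
$n$-power. A morphism $h:\A^*\to\B^*$ is \emph{$n$-free} if it maps $n$-free
words to $n$-free words.
\end{dfn}

Factors and reversals of $n$-free words are $n$-free. The morphism erasing all
letters is $n$-free for a trivial reason, and we exclude it from now on. The
\emph{matrix} of $h$ is the matrix $M$ with columns $\Psi(h(a))$, $a\in\A$.

Put $m(2)=4$, $m(3)=3$ and $m(n)=2$ for $n\geq4$. Over fewer than $m(n)$ letters
there are only finitely many $n$-free words. Over $m(n)$ letters we have the
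following infinite ones.

\begin{thm}[Dekking \cite{Dekking}]\label{thm:dekking}
The fixed point beginning in $0$ of the morphism $0\mapsto011$, $1\mapsto0001$
is $4$-free. That of the morphism $0\mapsto0012$, $1\mapsto112$, $2\mapsto022$
is $3$-free.
\end{thm}

\begin{thm}[Ker\"anen \cite{Keranen1992}]\label{thm:keranen}
There is a primitive morphism over $\{0,1,2,3\}$ which commutes with the cyclic
permutation of the letters and has a $2$-free fixed point
$$
  \kb=0120232123203231301020103101\cdots.
$$
\end{thm}

A fixed point of a primitive morphism has two standard properties,
see~\cite{Queffelec}. Each of its factors recurs with bounded gaps. Moreover,
\begin{equation}\label{eq:freq}
  \Psi(s)=|s|f+o(|s|)
\end{equation}
uniformly over its factors $s$, where the \emph{frequency vector} $f$ is the
Perron eigenvector of the matrix, normalized to have sum $1$.

The row sums of Dekking's two matrices are $(4,3)$ and $(3,3,4)$, so their
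frequency vectors are not constant. In the binary word the letter $0$ is the
more frequent one. The ternary matrix has determinant $7$. The set of factors of
$\kb$ is invariant under the cyclic permutation, so all its letters have
frequency $1/4$. The displayed prefix contains $010$, $020$, $101$ and $0120$.
Therefore $\kb$ contains $zpz$ for all distinct letters $z,p$, and for each $z$
it contains a factor of the form $zpqz$.

\begin{rem}\label{rem:limit}
We will construct words depending on a large parameter $N$. Each consists of a
fixed number of long pieces and of some words of bounded length. The pieces are
factors of the infinite words above, up to reversal and renaming of letters, and
their lengths divided by $N$ converge. By~\eqref{eq:freq}, the lattice paths
scaled by $1/N$ converge uniformly to a polygonal line, each piece to a segment
in the direction of its frequency vector. If infinitely many of these words
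contain an abelian $n$-power, then along a subsequence its cuts converge to an
affine sequence of points on this line, possibly a constant one. We call this
\emph{passing to the limit}.
\end{rem}

\section{The main result and two examples}\label{sec:explain}

Each cut of a word $h(w)$ falls into the image of a letter, where it determines
a prefix. The following conditions say that the cuts of an abelian power can be
moved to the ends of these images.

\begin{dfn}[Carpi \cite{Carpi}]
A morphism $h$ with matrix $M$ satisfies \emph{Carpi's conditions} for the
exponent $n$ if
\begin{itemize}
\item[(C1)] $h(w)$ is $n$-free for every $n$-free word $w$ with $|w|\leq2$;
\item[(C2)] the columns of $M$ are linearly independent;
\item[(C3)] whenever $a_0,\ldots,a_n\in\A$, each $p_j$ is a prefix of $h(a_j)$,
and
$$
  \Psi(p_{j-1})-2\Psi(p_j)+\Psi(p_{j+1})\in M\Z^\A\qquad(0<j<n),
$$
there are $\delta_0,\ldots,\delta_n\in\{0,1\}$ such that the sequence
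$\Psi(p_j)-\delta_j\Psi(h(a_j))$ is affine.
\end{itemize}
\end{dfn}

We allow $p_j=h(a_j)$. Thus our proof of necessity also covers the version of
(C3) with proper prefixes only.

\begin{exa}
Let $n=4$ and let $h$ be Dekking's binary morphism. We verify (C3) by his
argument. The lattice $M\Z^2$ is the kernel of the map $x\mapsto x_0+2x_1\bmod5$.
No prefix of $011$ or $0001$ has value $4$ under this map. The values of
$p_0,\ldots,p_4$ form an arithmetic progression modulo $5$, so they are all
equal. For the value $0$, each $p_j$ is empty or a whole image, and we take
$\delta_j=0$ or $1$ accordingly. For the values $1$ and $2$ all $p_j$ coincide,
and we take $\delta_j=0$. For the value $3$ we have $h(a_j)=p_j1$, and we take
$\delta_j=1$.
\end{exa}

Call a pair $(n,k)$ \emph{admissible} if $k>m(n)$, or if $k=2$ and $n\geq8$.

\begin{thm}\label{thm:main}
Let $(n,k)$ be admissible. A morphism defined on $k$ letters is $n$-free if and
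only if it satisfies Carpi's conditions for the exponent $n$.
\end{thm}

If (C3) fails, we have to find an $n$-free word whose image contains an abelian
$n$-power. The prefixes $p_j$ prescribe the differences between the Parikh
vectors of $n$ consecutive factors of this word. We record these data as
follows.

\begin{dfn}
A \emph{template} consists of letters $a_0,\ldots,a_n$ and vectors
$E_0,\ldots,E_n\in\Z^\A$. It is \emph{trivial} if $E_j+\delta_je_{a_j}$ is
affine for some $\delta_0,\ldots,\delta_n\in\{0,1\}$. A \emph{realization} of
the template is an $n$-free word
$$
  w=a_0X_1a_1X_2\cdots X_na_n
$$
such that each $X_j$ contains all letters of $\A$ and the sequence $P(i_j)-E_j$
is affine, where $i_j$ is the cut just before the displayed letter $a_j$.
\end{dfn}

\begin{exa}
Let $n=2$, $a_0=a_1=a_2=0$ and $E_0=E_1=0$. We look for a word $0X_10X_20$ with
$\Psi(X_2)-\Psi(X_1)=E_2$. For $E_2=e_0$ the template is trivial, and indeed
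$(X_10)X_2$ is then an abelian square. For $E_2=e_1$ it is not trivial, and the
$2$-free word $020120$ has the required difference, although its factors $X_j$
do not contain all letters.
\end{exa}

A trivial template has no realization, since the cuts $i_j+\delta_j$ would give
an abelian power. Most of the paper is devoted to the converse.

\begin{thm}\label{thm:real}
If $(n,k)$ is admissible, every non-trivial template has a realization.
\end{thm}

\section{Templates and Carpi's conditions}\label{sec:templates}

\subsection{The characterization}

We first deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:real}. Sufficiency
is Carpi's result, and we include its short proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\Leftarrow)$: Let $w=w_1w_2\cdots$ be a finite $n$-free word and suppose that
$h(w)$ contains an abelian $n$-power. Write the prefix ending at its $j$th cut as
$h(w_1\cdots w_{i_j})p_j$, where $p_j$ is a prefix of the image of
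$a_j=w_{i_j+1}$ and $i_0\leq\cdots\leq i_n$. The sequence $MP(i_j)+\Psi(p_j)$ is
affine, so (C3) applies and $MP(i_j+\delta_j)$ is affine. By (C2), so is
$P(i_j+\delta_j)$. In particular, the numbers $i_j+\delta_j$ form an arithmetic
progression. Its difference is not negative, because $n\geq2$ and $i_0\leq i_n$.
It is not positive, because $w$ is $n$-free. Hence the power lies in the image
of a factor of length at most $2$, contrary to (C1).

$(\Rightarrow)$: Condition (C1) is clear. Suppose that $p_j$ are prefixes of
$h(a_j)$ and that $ME_j+\Psi(p_j)$ is affine for some integer vectors $E_j$. We
claim that the template $(a_j,E_j)$ is trivial. Otherwise it has a realization
$w$, and the prefixes $h(w_1\cdots w_{i_j})p_j$ of $h(w)$ have an affine
sequence of Parikh vectors. Their lengths increase strictly, since each $X_j$
contains a letter which is not erased. Thus $h(w)$ is not $n$-free, and the
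claim follows.

If (C2) fails, take an integer vector $x\neq0$ with $Mx=0$. Choose any letters,
empty prefixes, $E_0=\cdots=E_{n-1}=0$ and $E_n=3x$. The terms $\delta_je_{a_j}$
change each coordinate of a second difference by at most $2$. So this template
is non-trivial, contrary to the claim.

Under the hypothesis of (C3), put $E_0=E_1=0$ and choose $E_2,\ldots,E_n$ one
after another so that $ME_j+\Psi(p_j)$ is affine. By the claim, some sequence
$E_j+\delta_je_{a_j}$ is affine. Applying $M$ and subtracting gives the
conclusion of (C3).
\end{proof}

\subsection{Obstructions}

\begin{dfn}
A letter $c$ is an \emph{obstruction} of a template if the sequence of integers
$(E_j)_c+\delta_j[a_j=c]$ is not affine for any
$\delta_0,\ldots,\delta_n\in\{0,1\}$.
\end{dfn}

\begin{lem}\label{lem:obstruction}
A template is non-trivial if and only if it has an obstruction.
\end{lem}

\begin{proof}
A trivial template clearly has none. Conversely, suppose that for each letter
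$c$ some choice $\delta^c$ makes the $c$-coordinate affine. Since $\delta_j$
affects only the coordinate $a_j$, the choice $\delta_j=\delta_j^{a_j}$ makes
all coordinates affine.
\end{proof}

\begin{lem}\label{lem:lift}
Fix $n$. Suppose that over $m(n)+1$ letters every template with an obstruction
$c$ has realizations in which all letters other than $c$ occur arbitrarily many
times in every $X_j$. Then Theorem~\ref{thm:real} holds for all $k>m(n)$.
\end{lem}

\begin{proof}
Take a template over $\A$ with an obstruction $c$. Choose $\A'\subseteq\A$ with
$m(n)+1$ letters including $c$, and choose $b\in\A'\setminus\{c\}$. Renaming all
letters outside $\A'$ to $b$ gives a template over $\A'$ for which $c$ is still
an obstruction. Fix a large integer $K$ and take a realization with sufficiently
many letters $b$. Restore the original letters $a_j$. For each $x\notin\A'$,
change
$$
  K+(E_j-E_{j-1})_x-[a_{j-1}=x]
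$$
occurrences of $b$ in $X_j$ to $x$. The resulting word has the required Parikh
vectors. It is $n$-free, because renaming letters maps an abelian power to an
abelian power.
\end{proof}

\section{Alphabets with a spare letter}\label{sec:spare}

In this section $k=m(n)+1$, and we verify the hypothesis of
Lemma~\ref{lem:lift}.

\subsection{Exponents greater than two}

Let $n\geq3$ and fix a template with an obstruction $c$. Identify
$\A\setminus\{c\}$ with the alphabet of Dekking's morphism $\vp$, ternary for
$n=3$ and binary for $n\geq4$. Let $\ub=\vp^\omega(0)$ have frequency vector $f$.
Choose a permutation $\pi$ of its letters such that the frequency vector $f'$ of
$\ub'=\pi(\ub)$ differs from $f$. By~\eqref{eq:freq}, there is $L$ such that a
factor of $\ub$ and a factor of $\ub'$ of length at least $L$ never have the
same Parikh vector.

We will join long factors of $\ub$ and $\ub'$ by words whose Parikh vectors can
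be adjusted.

\begin{dfn}
A \emph{bridge} is a word $Z=cc\,s_1c\,s_2c\cdots c\,s_r\,cc$ with $r\geq4$ such
that
\begin{itemize}
\item[(i)] $s_1$ is a factor of $\ub'$ and $|s_1|\geq2L+2$;
\item[(ii)] $s_2,\ldots,s_r$ are factors of $\ub$;
\item[(iii)] each $s_t$ is more than twice as long as the prefix of $Z$
preceding it.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:cube}
For every $K$ there is a vector $z$ such that all vectors in
$z+\{0,\ldots,K\}^\A$ are Parikh vectors of bridges.
\end{lem}

\begin{proof}
Choose the words $s_t$ from left to right, each much longer than everything
before it. For each letter $x\neq c$, let $K$ of the words $s_t$ with $t>1$ be
such that $s_tx$ is a factor of $\ub$. Replacing $s_t$ by $s_tx$ adds $e_x$. Let
$K$ further disjoint pairs $s_t,s_{t+1}$ be such that $s_ts_{t+1}$ is a factor
of $\ub$. Deleting the letter between them subtracts $e_c$. Add three more words
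at the end. If the lengths grow fast enough, every combination of these changes
gives a bridge.
\end{proof}

\begin{lem}\label{lem:bridge}
Let $Z$ be a bridge. Let $F$ be a factor of $\ub$ and $F'$ a factor of $\ub'$, or
let them be reversals of such factors. Then $FZF'$ is $n$-free.
\end{lem}

\begin{proof}
The factors without $c$ are $n$-free. So an abelian $n$-power would have three
consecutive blocks of a common length $\rho$, each with $d\geq1$ letters $c$.
Let $t_0,\ldots,t_3$ be their cuts. Number the words separated by the letters
$c$ as
$$
  \sigma_0=F,\quad\sigma_1=\epsilon,\quad\sigma_{t+1}=s_t\ \ (1\leq t\leq r),
  \quad\sigma_{r+2}=\epsilon,\quad\sigma_{r+3}=F',
$$
where $\epsilon$ is the empty word. Then $t_j$ lies in $\sigma_{i+jd}$ for some
$i\geq0$ with $i+3d\leq r+3$. The list $\sigma_{i+1},\ldots,\sigma_{i+3d-1}$ has
at least two members, so it includes some $s_t$. Take the last one. It contains
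at most one of the cuts, and hence $\rho\geq|s_t|/2\geq L+1$.

Suppose that $i+d\geq t+1$. By the choice of $t$ we have $i+2d=r+2$, so $d=1$.
The second block is a suffix of $s_r$ followed by $c$, and the third is $c$
followed by a prefix of $F'$. This contradicts the choice of $L$.

Thus $i+d\leq t$. By (iii), no block fits into the prefix of $Z$ preceding
$s_t$. This gives $i=0$ and $2d\geq t+1$. If $d=1$, the first block is a suffix
of $F$ followed by $c$, and the second is $c$ followed by a prefix of $s_1$,
again a contradiction. If $d\geq2$, then $\sigma_{2d+1}$ is in the list and
comes after $s_t$. Hence $2d+1=3d-1=r+2$, and $r=3$, which is excluded.
\end{proof}

\begin{pro}\label{pro:three}
The hypothesis of Lemma~\ref{lem:lift} holds for $n\geq3$.
\end{pro}

\begin{proof}
Let $V=\vp^\ell(0)$ with $\ell$ large, and let $N=|V|$. Since $00$ is a factor
of $\ub$, so is $VV$. Put $V_j=V$ for even $j$ and $V_j=\pi(V)$ for odd $j$.
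Define
$$
  w=F_0Z_1F_1Z_2\cdots Z_nF_n,\qquad
  F_j=\begin{cases}V_jV_j&\text{if }a_j\neq c,\\
                   V_j\,c\,V_j&\text{if }a_j=c,\end{cases}
$$
where $Z_j$ is a bridge for odd $j$ and the reversal of a bridge for even $j$.
If $a_j=c$, let $i_j$ be the cut before the middle letter of $F_j$. Otherwise
let it be the cut before the first $a_j$ in the second copy of $V_j$. Then
$$
  P(i_j)-P(i_{j-1})=\Psi(V)+\Psi(\pi(V))+\Psi(Z_j)+b_j,
$$
where $b_j$ does not depend on $\ell$. By Lemma~\ref{lem:cube} we can choose the
words $Z_j$, independently of $\ell$, so that $P(i_j)-E_j$ is affine. We show
that $w$ is $n$-free for all large $\ell$. Its factor from $a_0$ to $a_n$ is
then the required realization.

Suppose that $w$ contains an abelian $n$-power for infinitely many $\ell$. Each
block contains $c$. By Lemma~\ref{lem:bridge} and its mirror image, these
letters $c$ do not all belong to one $Z_j$. Therefore the power contains a whole
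word $V_j$, and its length is at least $N$. Pass to the limit. The polygonal
line consists of $n+1$ segments with alternating directions $f$ and $f'$, and
its $n$ corners are the limits of the words $Z_j$. The limit of the power has a
common difference $\alpha f+\beta f'\neq0$ with $\alpha,\beta\geq0$. Note that
$f$ and $f'$ are linearly independent.

If $\alpha,\beta>0$, each of the $n$ limit blocks has a corner in its interior.
Hence the $j$th block contains exactly the $j$th corner, and for large $\ell$
the cut $t_j$ lies in $F_j$ for every $j$. Then
$$
  P(t_j)_c=P(i_j)_c+\delta_j[a_j=c]\quad\text{with }\delta_j\in\{0,1\}.
$$
This sequence is not affine, because $c$ is an obstruction.

If $\alpha\beta=0$, the limit of the power lies on one segment. For large $\ell$
all blocks except the first and the last lie in one word $F_j$. Each of them
contains $c$. Hence $n=3$, $a_j=c$, and every block contains exactly one $c$.
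Bridges begin and end with $cc$, so the power is precisely $cV_jcV_jc$.
Consequently all coordinates of $\Psi(V)$ are divisible by $3$. But $\Psi(V)$ is
the image of $e_0$ under a matrix of determinant $7^\ell$, which is invertible
modulo $3$. This is a contradiction.
\end{proof}

\subsection{Squares}

Now $n=2$ and $k=5$. A square has no middle block, and permuting the letters of
$\kb$ does not change its frequency vector. We therefore use all five
subalphabets with four letters, and we need factors whose halves differ
considerably.

The \emph{imbalance} of a word $K=K'K''$ with $|K'|=|K''|$ is
$I(K)=\Psi(K'')-\Psi(K')$. We use the maximum norm. Let $b(\ell)$ be the largest
norm of the imbalance of a factor of $\kb$ of length $2\ell$. The use of van der
Waerden's theorem in the next proof follows Richomme, Saari and
Zamboni~\cite{RSZ}.

\begin{lem}\label{lem:imbalance}
For every $r$, the number $\min_{1\leq i\leq r}b(2^iN)$ is unbounded as a
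function of $N$.
\end{lem}

\begin{proof}
Deleting the outer letters of a factor gives $b(\ell+1)\leq b(\ell)+1$, and
splitting it into quarters gives $b(2\ell)\leq4b(\ell)$. So it suffices to show
that $b$ is unbounded. Suppose that $b\leq C$, and let $f$ be the frequency
vector of $\kb$. For prefixes of $\kb$ we have $\|P(2\ell)-2P(\ell)\|\leq C$.
Hence $\|2^{-s}P(2^s\ell)-P(\ell)\|\leq C$ for all $s$, and in the limit
$\|P(\ell)-\ell f\|\leq C$. The coordinates of $P(\ell)-\ell f$ are multiples of
$1/4$, so this vector takes finitely many values. By van der Waerden's theorem
it is constant on a three-term arithmetic progression. This gives an abelian
square in $\kb$.
\end{proof}

\begin{lem}\label{lem:junction}
Let $U$ and $U'$ be $2$-free words, and let $x,y$ be distinct letters such that
$U$ does not contain $x$ and $U'$ does not contain $y$.
\begin{itemize}
\item[(i)] If $U$ ends with $y$ and $U'$ begins with $x$, then $UU'$ is $2$-free.
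\item[(ii)] If $x,y,c,p$ are distinct, $U$ ends with $ypy$ and $U'$ begins with
$xpx$, then $U\,xcy\,U'$ is $2$-free.
\end{itemize}
\end{lem}

\begin{proof}
(i) A square meeting both $U$ and $U'$ contains $x$ and $y$. Its first block
contains $x$, so it meets $U'$. Then its second block does not contain $y$.

(ii) If the first block lies in $U$, the square contains no $x$ and so lies in
$U$. Similarly, the second block does not lie in $U'$. Thus the middle cut is
adjacent to the displayed $c$. The square is not $cc$, so it contains the
displayed $x$ or $y$, and then it must contain both. The first block has exactly
one $x$ and the second has exactly one $y$. Hence the square takes only $y$ or
$py$ from $U$, and only $x$ or $xp$ from $U'$. It contains $c$ just once, which
is impossible.
\end{proof}

Fix a non-trivial template and put $v=E_0-2E_1+E_2$. We distinguish two cases,
and in each of them we select two letters $x$ and $y$.
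\begin{itemize}
\item[(A)] \emph{Some obstruction differs from $a_1$.} Call it $x$. The numbers
$v_x+\delta_0[a_0=x]+\delta_2[a_2=x]$ form an interval of integers not
containing $0$. Reversing the word sought, and replacing each $\delta_j$ by
$1-\delta_{2-j}$, changes their signs. So we may assume $v_x>0$. Choose
$y\notin\{x,a_0\}$.
\item[(B)] \emph{The only obstruction is $a_1$.} Choose distinct
$x,y\notin\{a_0,a_1,a_2\}$. They are not obstructions, so $v_x=v_y=0$. Choose
also $p\notin\{x,y,a_1\}$.
\end{itemize}
Identify $\A$ with $\Z/5\Z$ so that $x=0$ and $y=1$. A word has \emph{type} $i$
if it is obtained from a factor of $\kb$ by a bijection of $\{0,1,2,3\}$ onto
$\A\setminus\{i\}$. The corresponding frequency vector $f_i$ has coordinate $0$
at $i$ and $1/4$ elsewhere. These five vectors are linearly independent.

Let $r$ be a large multiple of $5$, specified below. By
Lemma~\ref{lem:imbalance}, along a sequence of integers $N$ there are words
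$K_1,\ldots,K_r$ such that $K_i$ has type $i\bmod5$, length $2^{i+1}N$, and
$\|I(K_i)\|\to\infty$. The coordinates of an imbalance sum to zero. We choose
the bijection for $K_i$ so that the largest and the smallest of them belong to
the letters $i+2$ and $i+3$. Then
\begin{equation}\label{eq:imbalance}
  I(K_i)_{i+2}-I(K_i)_{i+3}\geq\|I(K_i)\|.
\end{equation}
Extend each $K_i$, by boundedly many letters on each side, to two \emph{pieces}
$U_i$ and $U_i'$ of the same type. Each begins with $i-1$ and ends with $i+1$,
apart from the following specifications.
\begin{itemize}
\item[(A)] The piece $U_1$ begins with $a_0$. If $a_2\neq x$, then $U_r'$ ends
with $a_2$ and
$$
  w=U_1\cdots U_r\,U_1'\cdots U_r'.
$$
If $a_2=x$, we append $x$ to this word. The cut $i_1$ precedes the last
occurrence of $a_1$ in $U_r$ which is followed in $U_r$ by more than $|v_y|$
letters $y$.
\item[(B)] The piece $U_1$ begins with $a_0x$, $U_r$ ends with $ypy$, $U_1'$
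begins with $xpx$, and $U_r'$ ends with $ya_2$. We put
$$
  w=U_1\cdots U_r\;xa_1y\;U_1'\cdots U_r',
$$
and $i_1$ precedes the displayed $a_1$.
\end{itemize}
These extensions exist because all the required short factors occur in $\kb$
with bounded gaps. In both cases $i_0=0$ and $i_2=|w|-1$.

It remains to arrange that
\begin{equation}\label{eq:exact}
  P(i_0)-2P(i_1)+P(i_2)=v.
\end{equation}
If $U_i=U_i'$ for $1<i<r$, the error in~\eqref{eq:exact} is bounded in terms of
the template alone. For such $i$, put $z=i+1$ and take any $q\notin\{i,z\}$. We
may let $U_i$ and $U_i'$ end at the two letters $z$ of one occurrence of $zqz$,
in either order. This changes the error by $\pm(e_z+e_q)$. As $i$ runs through
the residues modulo $5$, all pairs of distinct letters arise, and their vectors
generate the integer vectors with even sum. If the error has odd sum, we first
use in the same way a factor of length $4$ beginning and ending with $z$. Thus
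\eqref{eq:exact} can be achieved with $r$ depending only on the template. We fix
this $r$.

\begin{lem}\label{lem:near}
The word $w$ has no abelian square with $t_0$ in $U_1$, with $t_1$ between the
beginning of $U_r$ and the end of $U_1'$, and with $t_2$ in $U_r'$ or at the end
of $w$.
\end{lem}

\begin{proof}
Put $D_j=P(t_j)-P(i_j)$. By~\eqref{eq:exact} we have to show that
$D=v+D_0-2D_1+D_2$ is nonzero. We have $(D_0)_x\geq0$ and $(D_0)_y=0$.

In case (A), $(D_2)_x\geq0$ and $(D_2)_y\leq1$. If $t_1$ lies in $U_r$, then
$(D_1)_x=0$ and $D_x\geq v_x>0$. If it lies in $U_1'$, then $(D_1)_y>|v_y|$ and
$D_y<0$.

In case (B), $(D_2)_x=0$ and $(D_2)_y\leq0$. If $t_1<i_1$, then $D_x\geq2$. If
$t_1>i_1+1$, then $D_y\leq-2$. Otherwise $D_x=(D_0)_x$ and $D_y=(D_2)_y$. Since
$w$ begins with $a_0x$ and ends with $ya_2$, these two numbers vanish only if
$t_j\in\{i_j,i_j+1\}$ for all $j$. Then $D\neq0$, because the template is
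non-trivial.
\end{proof}

\begin{pro}\label{pro:two}
The word $w$ is $2$-free for all large $N$ in our sequence. In particular, the
hypothesis of Lemma~\ref{lem:lift} holds for $n=2$.
\end{pro}

\begin{proof}
Suppose the contrary and pass to the limit, with $t_j/N\to\tau_j$. The pieces
become $2r$ consecutive intervals covering $[0,2\Lambda]$. In each half their
lengths are $4,8,\ldots,2^{r+1}$, and their types follow cyclically. Since the
vectors $f_i$ are independent, each type occupies the same total length in
$[\tau_0,\tau_1]$ as in $[\tau_1,\tau_2]$. We first show that, along a
subsequence, one of the following holds:
\begin{itemize}
\item[(a)] $[\tau_0,\tau_2]$ is the interval of a piece, and the square extends
beyond both ends of this piece;
\item[(b)] $t_0$ lies in $U_2$, $\tau_0$ is the beginning of $U_2$, $\tau_1$ is
the middle of $U_1'$, and $\tau_2=2\Lambda$;
\item[(c)] $t_2$ lies in $U_{r-1}'$, $\tau_2$ is the end of $U_{r-1}'$, $\tau_1$
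is the middle of $U_r$, and $\tau_0=0$.
\end{itemize}

By Lemma~\ref{lem:junction}, no square lies in two consecutive pieces, with
$xa_1y$ included where it separates them. The word $U_r'x$ is also $2$-free. So
if $[\tau_0,\tau_2]$ is contained in one interval, we have (a).

Otherwise both limit blocks contain at least two types. The first type of the
first block recurs in the second, so both blocks contain all five types. There
is a type $s$ such that no $\tau_j$ is interior to an interval of type $s$. The
two blocks then contain adjacent nonempty lists of intervals of this type, with
equal total lengths. Neither list contains both intervals of some length, as it
would then have more than half of the total length of type $s$. By uniqueness of
binary expansions, the two lists have the same set of lengths. Since they are
adjacent, the first consists of all intervals of type $s$ in $[0,\Lambda]$ and
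the second of all those in $[\Lambda,2\Lambda]$.

Put $\alpha=\tau_0$, $\beta=\tau_1-\Lambda$ and $\gamma=2\Lambda-\tau_2$. Let
$G(t)$ and $H(t)$ list the lengths occupied by the five types in $[0,t]$ and in
$[\Lambda-t,\Lambda]$. Number the types $1,\ldots,5$. If $\beta\geq0$, then
$$
  G(\alpha)-H(\gamma)=2G(\beta).
$$
Here $[0,\alpha]$ and $[0,\beta]$ lie within the first $s-1$ intervals, while
$H(\gamma)$ involves only types greater than $s$. Hence $\gamma=0$ and
$G(\alpha)=2G(\beta)$. If $\alpha$ were beyond the first interval, then so would
be $\beta$, and the coordinates of type $1$ would contradict this equality. So
$\alpha=2\beta$ is at most the length of the first interval.
Lemma~\ref{lem:near} now leaves only (b). If $\beta\leq0$, the symmetric
argument leaves only (c).

In each of the three cases, $\tau_1$ is the middle of a copy of some $K_i$. Move
$t_1$ to the exact middle of this copy, and move $t_0,t_2$ to the ends of the
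pieces given by $\tau_0,\tau_2$. At the moved cuts the second difference of $P$
equals $I(K_i)+O(1)$. In (a) this is immediate. In (b) and (c) it follows because
the two halves of $w$ have the same Parikh vector up to $O(1)$. Up to boundedly
many letters, the three cuts were moved across words $S_-,S,S_+$, possibly
empty, of types $i-1$, $i$, $i+1$, where $S$ belongs to $t_1$. Therefore
$$
  I(K_i)=\pm\Psi(S_-)\pm2\Psi(S)\pm\Psi(S_+)+O(1).
$$
In particular $T=|S_-|+|S|+|S_+|$ tends to infinity, and by~\eqref{eq:freq}
$$
  I(K_i)=\pm|S_-|f_{i-1}\pm2|S|f_i\pm|S_+|f_{i+1}+o(T).
$$
Linear independence gives $\|I(K_i)\|\geq\kappa T$ for large $N$, with a
constant $\kappa>0$. However, each of $f_{i-1},f_i,f_{i+1}$ has equal
coordinates at $i+2$ and $i+3$. So the left-hand side of~\eqref{eq:imbalance} is
$o(T)$, a contradiction.
\end{proof}

Lemma~\ref{lem:lift} and Propositions~\ref{pro:three} and~\ref{pro:two} prove
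Theorem~\ref{thm:real} for $k>m(n)$.

\section{The binary alphabet}\label{sec:binary}

Let $\A=\{0,1\}$ and $n\geq8$, and fix a non-trivial template. No letter can now
be omitted from a long factor. We work directly with lattice paths, first near
the prescribed letters and then between them.

\subsection{Valleys and peaks}

The \emph{height} of a point $Q\in\Z^2$ is $\psi(Q)=Q_0-Q_1$. Let $\ub$ be
Dekking's binary word, and let a bar denote the exchange of the two letters. The
heights of the prefixes of $\ub$ tend to infinity. Cutting at the last minimum,
we get a suffix $\rb$ all of whose nonempty prefixes have positive height.

The \emph{$j$th edge} joins $E_j$ to $E_j+e_{a_j}$. Let its ends have heights
$l_j$ and $l_j+1$, in some order. We consider two extensions of this edge to a
two-sided infinite path. The \emph{valley} reads $\rb$ forwards from
$E_j+e_{a_j}$ and $\bar\rb$ backwards from $E_j$. The \emph{peak} reads
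$\bar\rb$ forwards and $\rb$ backwards. The lower end of the edge is the unique
lowest point of the valley, and the upper end is the unique highest point of the
peak. We also need the following property.
\begin{itemize}
\item[$(*)$] A point of the valley and a point of the peak, neither of them on
the edge, are distinct and do not differ by a unit vector.
\end{itemize}
Indeed, on the same side of the edge their heights differ by at least $2$, and
on opposite sides their coordinate sums differ by at least $3$.

By a \emph{line} we mean an affine sequence $Q=(Q^0,\ldots,Q^n)$ in $\Z^2$. An
index $j$ is a \emph{defect} of $Q$ if $Q^j$ is not an end of the $j$th edge.
The template is non-trivial, so every line has a defect.

\begin{lem}\label{lem:local}
For each $j$ one can choose $\Gamma_j$ to be the valley or the peak so that no
line satisfies $Q^j\in\Gamma_j$ for all $j$. Moreover, the choice includes a
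peak between two valleys or a valley between two peaks.
\end{lem}

\begin{proof}
Suppose that four indices are defects of neither of two distinct lines. At these
indices their difference is zero or a unit vector. Its coordinates are affine
with integer slopes, so the difference is a constant unit vector.

Let $\mathcal N$ be the set of lines with at most two defects. There are at
least nine indices, so any two lines in $\mathcal N$ differ by a constant unit
vector. Three distinct ones would give three ends of one edge. Hence
$|\mathcal N|\leq2$.

We first choose $\Gamma_j$ for $j$ in a set $T$ of three or four indices. A line
\emph{survives} if $Q^j\in\Gamma_j$ for all $j\in T$. We arrange that at most
two lines survive, and that each of them has a defect outside $T$.

\smallskip\noindent
$(a)$ Assume that $\mathcal N\neq\emptyset$ or that $l_j$ is affine. Then there
are indices $j_1<j_2<j_3<j_4$, none of them a defect of a line in $\mathcal N$,
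at which $l_j$ agrees with an affine integer sequence $\lambda_j$. For
$\mathcal N=\emptyset$ this is clear. For $\mathcal N=\{R\}$, the number
$l_j-\psi(R^j)$ is $0$ or $-1$ at the seven or more indices which are not
defects, and we take four with the same value. For $\mathcal N=\{R,R'\}$, this
number is constant on the five or more indices which are defects of neither
line.

Let $T=\{j_1,\ldots,j_4\}$, with valleys at $j_1,j_4$ and peaks at $j_2,j_3$. For
a survivor $Q$, the affine integer sequence $\psi(Q^j)-\lambda_j$ is at least
$0$ at $j_1,j_4$ and at most $1$ at $j_2,j_3$. As $j_3-j_1\geq2$ and
$j_4-j_2\geq2$, it is constant, equal to $0$ or $1$. So $Q$ passes through the
lowest points of both valleys or through the highest points of both peaks. There
are at most two such lines, each with at most two defects in $T$. A survivor
without defects outside $T$ would belong to $\mathcal N$. It would then have no
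defects at all.

\smallskip\noindent
$(b)$ Assume that $\mathcal N=\emptyset$ and that
$\Delta=l_{i-1}-2l_i+l_{i+1}\neq0$ for some $i$. Let $T=\{i-1,i,i+1\}$. Choose
valley, peak, valley if $\Delta>0$, and peak, valley, peak if $\Delta<0$. For a
survivor $Q$, let $h_j\geq0$ be the distance in height between $Q^j$ and the
extreme point of $\Gamma_j$. Then
$$
  h_{i-1}+2h_i+h_{i+1}=2-|\Delta|\leq1.
$$
So $Q$ passes through the extreme points at $i$ and at one of $i\pm1$. There are
at most two such lines. Each has at most one defect in $T$ and at least three in
total.

\smallskip
It remains to eliminate the survivors. If they can be assigned distinct defects
outside $T$, then by $(*)$ we can choose the path at each assigned index to miss
the corresponding line. Otherwise there are two survivors, and both have the
same single defect $j$ outside $T$. At least four indices are then defects of
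neither, so the two lines differ by a unit vector. By $(*)$, the valley or the
peak at $j$ misses both. The other paths are chosen arbitrarily.
\end{proof}

\subsection{Joining the paths}

\begin{pro}\label{pro:binary}
Theorem~\ref{thm:real} holds for $k=2$ and $n\geq8$.
\end{pro}

\begin{proof}
Choose the paths $\Gamma_j$ by Lemma~\ref{lem:local}. The frequency vectors $f$
and $\bar f$ of $\ub$ and $\bar\ub$ form a basis of the plane. We write $(x,y)$
for $xf+y\bar f$, and call $f$ horizontal and $\bar f$ vertical. On a large
scale, a valley arrives vertically and leaves horizontally. A peak does the
opposite.

Fix $0<\varepsilon<1/(n(2n+2))$. Choose an increasing staircase $S$ from $(0,0)$
to $(n,n)$ with the following properties.
\begin{itemize}
\item[(i)] It passes through each $(j,j)$, arriving and leaving in the
directions of $\Gamma_j$.
\item[(ii)] From $(j-1,j-1)$ to $(j,j)$ it consists of one or two short
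segments, a long horizontal segment, a long vertical segment, and one or two
short segments. The short segments lie within $\varepsilon$ of these two points
in each coordinate.
\item[(iii)] Consider the segments not containing any $(j,j)$. The abscissas of
the vertical ones, the ordinates of the horizontal ones, and the number $1$ are
linearly independent over $\mathbb Q$.
\end{itemize}
The numbers in (iii) can be varied independently, so such a staircase exists.

For large $N$, take a lattice vector $B=N(f+\bar f)+O(1)$ and translate the
$j$th edge by $jB$. We join these edges by one \emph{piece} for each segment of
$S$. A short segment of length $\lambda$ is replaced by $\lfloor\lambda N\rfloor$
steps. If it ends at $(j,j)$, these steps follow $jB+\Gamma_j$. Otherwise they
continue the path by a factor of $\ub$ or $\bar\ub$, according to the direction.
To close the gap left for two long segments, read $\ub$ forwards from its left
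end and $\bar\ub$ backwards from its right end. Compare the heights of these two
paths at equal coordinate sums. Their difference is even and changes by at most
$2$ in one step. By~\eqref{eq:freq} it changes sign within $o(N)$ of the
intended corner. So the paths meet there, and we stop both at a common point.

We obtain a word with the letters and Parikh vectors required by the template.
Its path, scaled by $1/N$, converges to $S$. Every lattice point of the path
belongs to a piece. Each piece is $4$-free, so it contains at most four points
of any abelian power.

Suppose that the word contains an abelian $n$-power for infinitely many $N$.
Pass to the limit, obtaining points $z_j=z_0+jd$ on $S$. If $d=0$, then for
large $N$ the $n+1\geq9$ points lie in two pieces, which is impossible. If $d$
is nonzero and horizontal or vertical, the $n-1\geq7$ inner points lie in one
piece, which is also impossible. Hence both coordinates of $d$ are positive.

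At least three of the points $z_j=(x_j,y_j)$ lie on vertical segments, or at
least three lie on horizontal ones. We treat the first case; the second follows
by exchanging the roles of the coordinates. The three abscissas are distinct and
satisfy a linear relation with nonzero integer coefficients. By (iii) they are
integers, and by (ii) we have $|y_j-x_j|\leq\varepsilon$ at these points. It
follows that $|y_j-x_j|\leq(2n+1)\varepsilon$ for all $j$, and that all $x_j$
are rational with denominator at most $n$. If some $x_j$ were not an integer,
then $z_j$ would lie on a long horizontal segment and
$|y_j-x_j|\geq1/n-\varepsilon$. This contradicts the choice of $\varepsilon$. So
the $x_j$ are $n+1$ increasing integers in $[0,n]$, and $x_j=j$.

By (i), the affine sequence $y_j-j$ is nonpositive at valleys and nonnegative at
peaks. By the last statement of Lemma~\ref{lem:local} it vanishes, so
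$z_j=(j,j)$. For large $N$ the $j$th point of the power therefore lies on
$jB+\Gamma_j$. Subtracting $jB$ gives a line excluded by Lemma~\ref{lem:local}.
\end{proof}

This completes the proofs of Theorems~\ref{thm:real} and~\ref{thm:main}.

\section{Assumptions and the remaining cases}\label{sec:assumptions}

A pair $(n,k)$ which is not admissible either satisfies $k<m(n)$ or is one of
\begin{equation}\label{eq:open}
  (2,4),\quad(3,3),\quad(4,2),\quad(5,2),\quad(6,2),\quad(7,2).
\end{equation}
For $k<m(n)$ the $n$-free words form a finite set, which can be listed by
increasing length. Together with Theorem~\ref{thm:main} this gives the
following.

\begin{cor}\label{cor:decidable}
There is an algorithm which, given $n\geq2$ and a morphism defined on $k$
letters, with $(n,k)$ not in the list~\eqref{eq:open}, decides whether the
morphism is $n$-free.
\end{cor}

Our constructions do not cover the pairs~\eqref{eq:open}.
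Section~\ref{sec:spare} needs long $n$-free words omitting a letter, and these
do not exist when $k=m(n)$. Section~\ref{sec:binary} needs nine indices in
Lemma~\ref{lem:local}, and it uses the fact that two $4$-free pieces contain at
most eight points of an abelian power. On the other hand, the proof of
Theorem~\ref{thm:main} uses admissibility only through Theorem~\ref{thm:real}.
To settle any of the six pairs, it would be enough to realize its non-trivial
templates.

\section{Conclusion}

For admissible pairs, triviality is the only reason why a template can fail to
occur in an $n$-free word. The realizations may be long, but the algorithm of
Corollary~\ref{cor:decidable} never has to construct them. It proceeds as
follows.
\begin{enumerate}
\item If $k<m(n)$, list all $n$-free words, test their images, and stop.
\item Test the images of the $n$-free words of length at most $2$, and test that
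the matrix of the morphism has rank $k$.
\item Test (C3) for each of the finitely many choices of letters $a_j$ and
prefixes $p_j$.
\end{enumerate}
The morphism is $n$-free exactly when it passes all the tests performed.

\end{document}
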